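\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\a{\alpha}
\def\s{\sigma}
\def\th{\theta}
\def\ep{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Well-Posedness of the Enskog Process\\ for Hard Potentials without Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Enskog equation and the associated McKean--Vlasov equation with jumps are shown to be globally well posed for hard potentials without angular cut-off. The initial law is only required to have polynomial moments in position and velocity: twelve for a moderate angular singularity, and eighteen for a singularity of any order $\nu<2$. The process is unique in law, is obtained as a strong solution, and its marginals are stable in Wasserstein distance. The earlier uniqueness criterion for these kernels assumes exponential moments of the solutions.
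\end{abstract}

\section{Introduction}

Kinetic theory describes a gas through the law $f_t$ of the position $x\in\R^3$ and the velocity $v\in\R^3$ of a typical particle. Particles move freely between binary elastic collisions. If $v,v_*$ are the incoming velocities and $u=v-v_*$, the outgoing ones are
\begin{equation}\label{coll}
v'=v+a,\qquad v_*'=v_*-a,\qquad a=a(u,\th,e)=-\sin^2(\th/2)\,u+\tfrac12\sin\th\,|u|\,e .
\end{equation}
Here $\th\in(0,\pi]$ is the deflection angle and $e$ is a unit vector orthogonal to $u$. Note that $|a|=|u|\sin(\th/2)$.

Collisions occur at rate $\s(|u|)Q(d\th)de$, where $de$ is the uniform probability on the circle of such vectors $e$. For a repulsive force proportional to the distance to the power $-n$, one has
\[
\s(r)=r^\gamma,\qquad Q(d\th)\asymp\th^{-1-\nu}d\th\ \text{ near }0,\qquad \gamma=\frac{n-5}{n-1},\qquad \nu=\frac2{n-1}.
\]
The case $n=5$ is that of Maxwellian molecules, and $n>5$ gives the hard potentials, for which $0<\gamma<1$. The measure $Q$ is infinite in all these cases. When $Q$ is finite, the kernel is said to have an angular cut-off.

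In Boltzmann's equation, colliding particles occupy the same point. Morgenstern \cite{Mo} and Povzner \cite{Po} allowed them to interact at a distance, and obtained existence and uniqueness theorems under cut-off. Following \cite{ARS}, we weight collisions by a compactly supported function $\beta$ of the relative position, and call the resulting model the Enskog equation.

\medskip\noindent{\bf Weak formulation and the Enskog process}

\smallskip\noindent
Write $z=(x,v)$ and $z_*=(x_*,v_*)$, and put
\[
\L\psi(z,z_*)=\beta(x-x_*)\,\s(|u|)\int_{(0,\pi]}Q(d\th)\int de\,\{\psi(x,v+a)-\psi(x,v)\},
\]
the integral in $e$ being taken first. For a probability measure $f$ on $\R^6$, let
\[
L_f\psi(z)=v\cdot\nabla_x\psi(z)+\int\L\psi(z,z_*)f(dz_*).
\]
The weak form of the Enskog equation is
\begin{equation}\label{ens}
\br{f_t,\psi}=\br{f_0,\psi}+\int_0^t\br{f_s,L_{f_s}\psi}\,ds,\qquad \psi\in C_c^2(\R^6).
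\end{equation}
An Enskog process is a process $Z=(X,V)$ with generator $L_{f_t}$, where $f_t$ is the law of $Z_t$ itself. In the spatially homogeneous case this point of view is due to Tanaka \cite{Ta}.

Albeverio, R\"udiger and Sundar \cite{ARS} constructed such a process for bounded smooth $\s$, $\int\th\,Q(d\th)<\infty$, and data with second moments. They also gave a uniqueness statement for absolutely continuous marginals. Friesen, R\"udiger and Sundar \cite{FRS1} extended existence to $\gamma\in(-1,2]$, still with $\int\th\,Q(d\th)<\infty$. For $0<\gamma\le1$ they require a velocity moment of order $8/(2-\gamma)$ and a small moment in $x$.

The work closest to the present one is \cite{FRS2}. It proves that, for $\gamma\in[0,2]$ and $\int\th\,Q(d\th)<\infty$, there is at most one solution satisfying, for some $\delta>0$,
\begin{equation}\label{frs}
\sup_{t\le T}\int\big(e^{\delta|v|^{1+\gamma}}+|x|^{1+\delta}\big)f_t(dz)<\infty .
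\end{equation}
This is a condition on the solution. For hard potentials, the existence theorem of \cite{FRS1} supplies only polynomial moments. Moreover, it is pointed out in \cite{FRS2} that the compact support of $\beta$ obstructs the usual proof of creation of exponential moments.

Densities of the process are studied in \cite{ERS}. Under the name of fuzzy Boltzmann equation, the model is treated with cut-off in \cite{EH}, and $H$-solutions without cut-off are constructed in \cite{DGH}. We know of no result giving both existence and uniqueness for hard potentials without cut-off from an assumption on $f_0$ alone, nor of any uniqueness result for $\nu\ge1$.

In this paper we prove such a theorem for all $\gamma\in[0,1)$ and all $\nu\in(0,2)$, assuming finitely many polynomial moments of $f_0$. No smallness, regularity or exponential decay of $f_0$ is needed.

The difficulty is that a coupling of two solutions loses a factor $|v|^\gamma$ in the velocity difference and a factor $|v|^{1+\gamma}$ in the position difference. In the homogeneous case, Fournier and Mouhot \cite{FM} control the first loss by exponential moments. Heydecker \cite{He}, and Fournier and Heydecker \cite{FH} for the Landau equation, use instead a weighted transport cost and the negative term in Povzner's inequality. In our setting that term is proportional to the local density, which may vanish.

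We draw the missing dissipation from free transport. A fast particle collides at a rate of order $|v|^\gamma$, but it crosses the bulk of the gas in a time of order $1/|v|$. We build a transport cost which free motion dissipates, locally in $x$, at rate $|v|$. When $\gamma<1$ this absorbs every collision term. That transport gains a velocity moment locally in space is the principle of the moment lemmas of Lions and Perthame \cite{LP}; here it is applied to the distance between two solutions.

\begin{Remark}
Several auxiliary devices are borrowed. The inversion of the tail of $Q$ in Section 2 is that of Fournier and Gu\'erin \cite{FG}. Section 4 follows the mollification approach to superposition principles \cite{Fi,FX}. The convex truncation in Section 5 is adapted from Mischler and Wennberg \cite{MW}.
\end{Remark}

The results are stated in Section 2. Sections 3 and 4 deal with the stochastic equation in a prescribed background, and Section 5 with moments and existence. The weighted cost is studied in Section 6, and uniqueness is proved in Section 7.

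\section{Existence and Uniqueness Results}

We write $\br y=(1+|y|^2)^{1/2}$ and $M_p(\mu)=\int\br v^p\mu(dz)$. The letters $c,C$ denote positive constants which may change from line to line. Fix $k\in\{1,2\}$ and $\gamma\in[0,1]$.

\medskip\noindent{\bf Hypotheses A:}
\begin{itemize}
\item[\bf A1.] If $k=1$, $Q$ is any measure on $(0,\pi]$ with $\int\th\,Q(d\th)<\infty$. If $k=2$, there are $\nu\in(0,2)$ and $\th_0\in(0,\pi]$ such that $Q(d\th)=q(\th)1_{(0,\th_0]}(\th)d\th$ with $c\,\th^{-1-\nu}\le q(\th)\le C\th^{-1-\nu}$.
\item[\bf A2.] The function $\s:[0,\infty)\to[0,\infty)$ satisfies, for $0\le r\le s$,
\[
\s(r)\le C\br r^\gamma,\qquad r\,|\s(s)^{1/k}-\s(r)^{1/k}|\le C\br s^{\gamma/k}(s-r).
\]
\item[\bf A3.] The function $\beta:\R^3\to[0,\infty)$ is even and compactly supported, and $\beta^{1/k}$ is Lipschitz.
\end{itemize}

Condition {\bf A2} holds for $\s(r)=r^\gamma$ and for $\s(r)=\br r^\gamma$. With $k=\gamma=1$ it holds for every bounded Lipschitz $\s$. The Lipschitz condition in {\bf A3} holds for every nonnegative $\beta\in C_c^2$, because $|\nabla\beta|^2\le2\|\nabla^2\beta\|_\infty\beta$.

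The $e$-average of $a$ is $-\sin^2(\th/2)u$. Hence, for $\psi\in C_b^2$, Taylor's formula gives
\begin{equation}\label{Lbound}
|\L\psi|\le C_\psi\br u^\gamma\int\min(1,\th^2\br u^2)\,Q(d\th)\le C_\psi\br u^{k+\gamma}.
\end{equation}
By dominated convergence, the middle expression is $o(\br u^{k+\gamma})$ as $|u|\to\infty$.

\begin{definition}
A weakly continuous family $(f_t)_{t\ge0}$ of probability measures on $\R^6$ is \emph{admissible} if $\sup_{t\le T}M_{k+\gamma}(f_t)<\infty$ for all $T$. A \emph{weak solution} is an admissible family which satisfies \eqref{ens} and $M_2(f_t)\le M_2(f_0)<\infty$ for all $t$. An \emph{Enskog process} is a c\`adl\`ag process $Z$ whose marginals $(f_t)$ form a weak solution, and for which $\psi(Z_t)-\int_0^tL_{f_s}\psi(Z_s)ds$ is a martingale for each $\psi\in C_c^2(\R^6)$.
\end{definition}

For $k=1$, the only moment requirement is therefore that the energy does not exceed its initial value.

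We next write the stochastic equation. A longitude around $u$ cannot be chosen continuously in $u$, and Tanaka \cite{Ta} dealt with this by rotating the noise. We use an auxiliary direction instead, and let the rate vanish where the longitude is singular.

Let $\Xi=(0,\infty)\times S^2$ carry the measure $d\xi=dr\,dg$, where $dg$ is the uniform probability. Put
\[
H(\th)=Q((\th,\pi]),\qquad G(r)=\inf\{\th\in[0,\pi]:H(\th)\le r\},\qquad G(\infty)=0 .
\]
For $\xi=(r,g)$ and $\hat u=u/|u|$, define
\[
\kappa=|\hat u\times g|,\qquad e=\frac{\hat u\times g}{\kappa},\qquad \lambda=\tfrac32\,\beta(x-x_*)\s(|u|)\kappa^2,\qquad \th=G(r/\lambda),
\]
and
\[
\a(z,z_*,\xi)=a(u,\th,e),\qquad F(z,z_*)=-\beta(x-x_*)\s(|u|)\,u\int\sin^2(\th/2)\,Q(d\th).
\]
We set $\th=0$ and $\a=0$ if $u=0$ or $\lambda=0$.

Every probability kernel into a Borel space can be written as a jointly measurable function of its parameter and of a uniform variable on $[0,1]$ \cite[Lemma 3.22]{Ka}. Given an admissible $(f_t)$, we may thus choose a Borel map $Y:\R_+\times[0,1]\to\R^6$ such that $Y_t(\cdot)$ has law $f_t$. Let $N$ be a Poisson random measure on $\R_+\times[0,1]\times\Xi$ with intensity $ds\,d\eta\,d\xi$, independent of $Z_0$, and let $\tilde N$ be its compensated version. The equation for $Z=(X,V)$ is
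\begin{equation}\label{sde}
\begin{split}
X_t&=X_0+\int_0^tV_s\,ds,\\
V_t&=V_0+\int_0^t\!\!\int\a(Z_{s-},Y_s(\eta),\xi)\,d\tilde N+\int_0^t\!\!\int_0^1F(Z_s,Y_s(\eta))\,d\eta\,ds .
\end{split}
\end{equation}
It is of McKean--Vlasov type when $f_t$ is required to be the law of $Z_t$. It differs from the equations in \cite{ARS,FRS1} in the parametrization of the noise, but it has the same generator $L_{f_t}$.

Let $\W_k$ denote the Wasserstein distance of order $k$ on $\R^6$. Our main theorem is the following.

\begin{thm}\label{main}
Assume Hypotheses {\bf A} with $\gamma<1$, and let $m=6k+6$. Let $f_0$ be a probability measure on $\R^6$ with $\int\br z^mf_0(dz)<\infty$.
\begin{itemize}
\item[(i)] There is exactly one weak solution $(f_t)_{t\ge0}$ starting from $f_0$.
\item[(ii)] There is an Enskog process with initial law $f_0$, and its law on the Skorohod space is unique. It is realized as the pathwise unique strong solution of \eqref{sde}.
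\item[(iii)] Let $f^1,f^2$ be weak solutions with $\int\br z^mf^i_0(dz)\le M$. For every $T$ there is a constant $C$, depending only on $T$, $M$, $Q$, $\s$, $\beta$, $k$ and $\gamma$, such that for every coupling $\pi$ of $f_0^1$ and $f_0^2$,
\begin{equation}\label{stab}
\sup_{t\le T}\W_k(f^1_t,f^2_t)^k\le C\int(\br{z_1}+\br{z_2})^{2k+2}|z_1-z_2|^k\,\pi(dz_1,dz_2).
\end{equation}
In particular, $\sup_{t\le T}\W_k(f^1_t,f^2_t)\le C\,\W_k(f^1_0,f^2_0)^{1/2}$.
\end{itemize}
\end{thm}

Maxwellian molecules and all inverse power hard potentials fall under $k=1$, so that $m=12$. Existence holds under weaker assumptions, and for $\gamma=1$ as well.

\begin{thm}\label{exist}
Assume Hypotheses {\bf A}. Suppose that $M_2(f_0)<\infty$ if $k+\gamma\le2$, and that $M_4(f_0)<\infty$ otherwise. Then a weak solution starting from $f_0$ exists. Every weak solution is the family of marginals of an Enskog process. The law of this process is determined by the weak solution, and the process is realized as the pathwise unique strong solution of \eqref{sde}.
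\end{thm}

\begin{Remark}
With $k=1$, Theorem \ref{exist} covers the kernels of \cite{ARS}, the hard potentials and hard spheres, assuming finite energy only. Theorem \ref{main} does not cover $\gamma\ge1$, singular soft potentials, or bounded $\s$ which oscillate so much that {\bf A2} forces $\gamma=1$. It also asks for more spatial moments than \eqref{frs}, so it does not contain the conditional criterion of \cite{FRS2}. We do not claim that $m$ is optimal.
\end{Remark}

\section{Lipschitz Estimates for the Jumps}

Since $G(r)>\th$ if and only if $H(\th)>r$, the map $G$ sends Lebesgue measure on $\{G>0\}$ to $Q$. Under $dg$, the vector $e$ is uniform on its circle and independent of $\kappa$, and $\int\kappa^2dg=2/3$. Thus the image of $d\xi$ under $(\th,e)$, restricted to $\th>0$, is $\beta\s\,Q(d\th)de$. It follows that
\begin{equation}\label{basic}
\int(\th^k+\th^2)\,d\xi\le C\beta\s,\qquad \int|\a|^kd\xi\le C\beta\s|u|^k,
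\end{equation}
and that
\begin{equation}\label{gen}
\L\psi=\int\{\psi(x,v+\a)-\psi(x,v)-\nabla_v\psi\cdot\a\}\,d\xi+\nabla_v\psi\cdot F .
\end{equation}
If $k=1$, then $F=\int\a\,d\xi$.

\begin{lemma}\label{G}
For $\lambda,\tilde\lambda\ge0$,
\[
\int_0^\infty|G(r/\lambda)-G(r/\tilde\lambda)|^kdr\le C|\lambda^{1/k}-\tilde\lambda^{1/k}|^k .
\]
\end{lemma}

\begin{proof}
For $k=1$, monotonicity of $G$ shows that the integral equals $|\lambda-\tilde\lambda|\int\th\,Q(d\th)$. For $k=2$, $G$ is the locally Lipschitz inverse of $H$ on $(0,\th_0]$, and
\[
\int_0^\infty r^2G'(r)^2dr=\int_0^{\th_0}\frac{H(\th)^2}{q(\th)}\,d\th\le C\int_0^{\th_0}\th^{1-\nu}d\th<\infty .
\]
Hence $\|\partial_\lambda G(\cdot/\lambda)\|_{L^2}\le C\lambda^{-1/2}$, and we integrate in $\lambda$.
\end{proof}

Consider two configurations $(z_i,z_i^*)$, $i=1,2$. Denote by $u_i,\th_i,\a_i,F_i$ the corresponding quantities, computed with the same $\xi$. Put
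\[
y_i=x_i-x_i^*,\qquad \chi_i=1_{\{\beta(y_i)>0\}},\qquad \Lambda_i=\chi_i\br{u_i}^\gamma,
\]
\[
\delta_i=|u_1-u_2|+\br{u_i}|y_1-y_2| .
\]

\begin{lemma}\label{lip}
We have
\[
\int|\a_1-\a_2|^kd\xi\le C\sum_{i=1}^2\Lambda_i\delta_i^k,\qquad |F_1-F_2|\le C\sum_{i=1}^2\Lambda_i\delta_i .
\]
\end{lemma}

\begin{proof}
Write $\a[b,u]$ for the jump when $\beta$ takes the value $b$. Since $|\partial_\th a|=|u|/2$, Lemma \ref{G} gives
\begin{equation}\label{lipb}
\int|\a[b,u]-\a[\tilde b,u]|^kd\xi\le C\br u^{k+\gamma}|b^{1/k}-\tilde b^{1/k}|^k .
\end{equation}
We claim that, for $|u|\le|\tilde u|$,
\begin{equation}\label{lipu}
\int|\a[b,u]-\a[b,\tilde u]|^kd\xi\le Cb\,\br{\tilde u}^\gamma|u-\tilde u|^k .
\end{equation}
For $u=0$ this is \eqref{basic}. Otherwise fix $g$ with $\kappa\tilde\kappa>0$, where tildes refer to $\tilde u$, and let $\omega$ be the distance between the unit vectors of $u$ and $\tilde u$. For nonzero vectors $p,p'$,
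\[
\Big|\frac p{|p|}-\frac{p'}{|p'|}\Big|\le\frac{2|p-p'|}{\max(|p|,|p'|)} .
\]
Therefore $|u|\omega\le2|u-\tilde u|$ and $|e-\tilde e|\le2\omega/\tilde\kappa$. Also $|\kappa-\tilde\kappa|\le\omega$. Changing first $\th$ and then $(u,e)$, we get
\[
|a(u,\th,e)-a(\tilde u,\tilde\th,\tilde e)|\le|u|\,|\th-\tilde\th|+5\tilde\th\,|u-\tilde u|/\tilde\kappa .
\]
By Lemma \ref{G} and {\bf A2}, the $L^k(dr)$ norm of the first term is at most
\begin{align*}
C|u|\,|\lambda^{1/k}-\tilde\lambda^{1/k}|&\le Cb^{1/k}|u|\big(|\s^{1/k}-\tilde\s^{1/k}|+\tilde\s^{1/k}\omega\big)\\
&\le Cb^{1/k}\br{\tilde u}^{\gamma/k}|u-\tilde u| .
\end{align*}
For the second term, $\int\tilde\th^kdr\le Cb\br{\tilde u}^\gamma\tilde\kappa^2$, and $\tilde\kappa^{2-k}\le1$. This proves \eqref{lipu}.

Now let $b_i=\beta(y_i)$, with $b_1\le b_2$, say. Pass from $\a[b_1,u_1]$ to $\a[b_1,u_2]$ by \eqref{lipu}, and then to $\a[b_2,u_2]$ by \eqref{lipb} and {\bf A3}. The first difference vanishes unless $\chi_1=\chi_2=1$, and the second vanishes unless $\chi_2=1$. This gives the first assertion.

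The same two steps give the bound for $F$. Indeed $\beta$ is Lipschitz, and {\bf A2} implies $|\s(|u|)u-\s(|\tilde u|)\tilde u|\le C\br{\tilde u}^\gamma|u-\tilde u|$ for $|u|\le|\tilde u|$.
\end{proof}

We shall also need the change of energy in a collision. With $E=\br v^2$ and $E_*=\br{v_*}^2$, formula \eqref{coll} yields
\begin{equation}\label{energy}
\br{v'}^2=E+\sin^2(\th/2)(E_*-E)+h,\qquad \br{v_*'}^2=E+E_*-\br{v'}^2,
\end{equation}
where $h=\sin\th\,|u|\,e\cdot v$. Here $\int h\,de=0$ and $|h|\le\th|v\times v_*|\le\th\sqrt{EE_*}$.

\section{The Stochastic Equation in a Given Background}

In this section $(f_t)$ is a fixed admissible family, and $Y$ is any representation of it as in Section 2.

\begin{proposition}\label{linear}
If $\E\br{V_0}^k<\infty$, then \eqref{sde} has a pathwise unique global strong solution.
\end{proposition}

\begin{proof}
Fix $T$ and $j\ge1$. For $t\le T$ and $|v|,|\tilde v|\le j$, Lemma \ref{lip} and admissibility give
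\begin{equation}\label{loclip}
\begin{split}
\iint|\a(z,Y_t,\xi)-\a(\tilde z,Y_t,\xi)|^kd\eta\,d\xi&\le C_j|z-\tilde z|^k,\\
\int|F(z,Y_t)-F(\tilde z,Y_t)|\,d\eta&\le C_j|z-\tilde z| .
\end{split}
\end{equation}
Moreover $\iint|\a|^kd\eta\,d\xi+\int|F|\,d\eta\le C_j$. For predictable $\Gamma$ we have
\begin{equation}\label{doob}
\E\sup_{t\le T}\Big|\int_0^t\!\!\int\Gamma\,d\tilde N\Big|^k\le4\,\E\int_0^T\!\!\iint|\Gamma|^kd\eta\,d\xi\,ds .
\end{equation}
This is Doob's inequality for $k=2$, and the triangle inequality for $k=1$.

Replace $v$ in the coefficients by its projection onto the ball of radius $j$. Picard iteration for $Z-Z_0$, together with Gronwall's lemma, gives a unique strong solution of the modified equation. Hence \eqref{sde} is uniquely solvable up to $\tau_j=\inf\{t:|V_t|>j\}$.

If $|v_*|\le|v|$, then \eqref{energy} and Jensen's inequality give $\L\br v^k\le0$. If $|v_*|>|v|$, then $\L\br v^k\le C\br{v_*}^{k+\gamma}$, by \eqref{basic} for $k=1$ and by \eqref{energy} for $k=2$. It\^o's formula now yields $\E\br{V_{T\wedge\tau_j}}^k\le\E\br{V_0}^k+C_T$ for all $j$. Thus $\tau_j\to\infty$ almost surely.
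\end{proof}

\begin{proposition}\label{super}
Let $(\mu_t)$ be an admissible family such that
\begin{equation}\label{fp}
\br{\mu_t,\psi}=\br{\mu_0,\psi}+\int_0^t\br{\mu_s,L_{f_s}\psi}\,ds,\qquad\psi\in C_c^2(\R^6).
\end{equation}
If $Z$ solves \eqref{sde} and $Z_0$ has law $\mu_0$, then $Z_t$ has law $\mu_t$ for all $t$.
\end{proposition}

\begin{proof}
Fix $T$. We construct a process with finitely many jumps whose marginals are close to $\mu_t$, and then compare it with $Z$.

\smallskip\noindent{\it Step 1: removing the small jumps.}
Let $\Xi_n=(0,n]\times S^2$, and put
\[
F_n=\int_{\Xi_n}\a\,d\xi,\qquad\varrho_n(z,z_*)=\int_{\Xi\setminus\Xi_n}(|\a|^k+\th^2|u|)\,d\xi .
\]
The map $g\mapsto-g$ preserves $\th$ and reverses $e$, so $|F-F_n|\le\varrho_n$. By \eqref{gen},
\begin{equation}\label{small}
\Big|\L\psi-\int_{\Xi_n}\{\psi(x,v+\a)-\psi(x,v)\}\,d\xi\Big|\le C\|\psi\|_{C_b^2}\,\varrho_n .
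\end{equation}
We have $\varrho_n\le C\br u^{k+\gamma}$. Also, for fixed $z_*$ and $j$, $\varrho_n\to0$ uniformly on $\{z:|v|\le j\}$. This is because, on that set, $\th\le G(r/\bar\lambda)$ with $\bar\lambda=C(j+\br{v_*})^\gamma$.

\smallskip\noindent{\it Step 2: mollification.}
Let $\rho$ be a smooth even probability density supported in the unit ball of $\R^3$. For $\ep\in(0,1)$, put
\[
\rho_\ep(z)=\ep^{-9}\rho(x/\ep)\rho(v/\ep^2),\qquad \mu^\ep_t=\mu_t*\rho_\ep .
\]
Let $q_t(z,dz^\circ)=\rho_\ep(z-z^\circ)\mu_t(dz^\circ)/\mu^\ep_t(z)$, and let $q_t(z,\cdot)$ be the unit mass at $z$ when $\mu^\ep_t(z)=0$. Define a Markov kernel by
\[
P_t\varphi(z)=\frac1n\int q_t(z,dz^\circ)\int f_t(dz_*)\int_{\Xi_n}\varphi\big(x,v+\a(z^\circ,z_*,\xi)\big)\,d\xi .
\]
Apply \eqref{fp} to $\psi=\varphi*\rho_\ep$, where $\varphi\in C_c^\infty$. We obtain, in integrated form,
\begin{equation}\label{moll}
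\frac d{dt}\br{\mu^\ep_t,\varphi}=\br{\mu^\ep_t,\,v\cdot\nabla_x\varphi+n(P_t\varphi-\varphi)}+\mathcal E_t(\varphi),
\end{equation}
where
\[
|\mathcal E_t(\varphi)|\le\gamma_t\|\varphi\|_\infty,\qquad\gamma_t=C\ep+C_\ep\br{\mu_t\otimes f_t,\varrho_n}.
\]
The second part of $\gamma_t$ comes from \eqref{small}. The first bounds the transport error
\[
\iint\rho_\ep(z-z^\circ)(v^\circ-v)\cdot\nabla_x\varphi(z)\,dz\,\mu_t(dz^\circ),
\]
after an integration by parts in $x$, since $|v-v^\circ|\le\ep^2$ and $\|\nabla_x\rho_\ep\|_{L^1}\le C/\ep$. Choose $n=n(\ep)\ge1/\ep$ so large that $\int_0^T\gamma_t\,dt\le C\ep$.

Represent $q_t(z,\cdot)$ as the law of $\Phi_t(z,\omega)$, with $\omega$ uniform on $[0,1]$ and $|\Phi_t(z,\omega)-z|\le2\ep$. Enlarging the probability space, attach an independent uniform mark $\omega$ to each point of $N$. Let $Z_0^\ep$ be the sum of $Z_0$ and an independent variable of density $\rho_\ep$.

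Let $Z^\ep$ move freely, except at the points $(t,\eta,\xi,\omega)$ with $\xi\in\Xi_n$. At such a point its velocity jumps by $\a(Z_t^\circ,Y_t(\eta),\xi)$, where $Z^\circ_t=\Phi_t(Z^\ep_{t-},\omega)$. The law $\bar\mu^\ep_t$ of $Z^\ep_t$ satisfies \eqref{moll} with $\mathcal E=0$, and $\bar\mu_0^\ep=\mu_0^\ep$.

Test both equations on $[0,t]$ with the function $e^{-n(t-s)}\varphi(x+(t-s)v,v)$. In total variation norm this gives
\[
\|\mu^\ep_t-\bar\mu^\ep_t\|\le\int_0^te^{-n(t-s)}\big(n\|\mu^\ep_s-\bar\mu^\ep_s\|+\gamma_s\big)\,ds .
\]
Gronwall's lemma, applied to $e^{nt}\|\mu^\ep_t-\bar\mu^\ep_t\|$, yields $\|\mu^\ep_t-\bar\mu^\ep_t\|\le\int_0^t\gamma_s\,ds\le C\ep$. Hence $\bar\mu_t^\ep\to\mu_t$ weakly as $\ep\to0$.

\smallskip\noindent{\it Step 3: comparison with $Z$.}
Compensate the jumps of $V^\ep$, so that its drift is the average of $F_n(Z^\circ,Y)$. The differences between the coefficients of $V$ and those of $V^\ep$ are
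\[
1_{\Xi_n}\{\a(Z)-\a(Z^\circ)\}+1_{\Xi\setminus\Xi_n}\a(Z)\quad\text{and}\quad\{F(Z)-F(Z^\circ)\}+(F-F_n)(Z^\circ).
\]
Let $\tau$ be the first time at which $|V|$ or $|V^\ep|$ exceeds $j$. Put
\[
U(t)=\E\sup_{s\le t\wedge\tau}|Z_s-Z_s^\ep|^k,\qquad o_\ep=\int_0^T\!\!\int\sup_{z:\,|v|\le j+2}\varrho_n(z,z_*)\,f_s(dz_*)\,ds .
\]
By Step 1 and dominated convergence, $o_\ep\to0$. By \eqref{loclip} and \eqref{doob}, $U$ is finite and
\[
U(t)\le C_j\Big(\ep^k+o_\ep+o_\ep^k+\int_0^tU(s)\,ds\Big).
\]
Thus $U(T)\to0$. On the event where $\sup_{t\le T}|V_t|\le j-1$ and $\sup_{t\le T\wedge\tau}|Z_t-Z_t^\ep|<1$, we have $\tau>T$. Since $j$ is arbitrary, $Z_t^\ep\to Z_t$ in probability. By Step 2, the law of $Z_t$ is $\mu_t$.
\end{proof}

\begin{corollary}\label{process}
Let $(f_t)$ be a weak solution, and let $Z_0$ have law $f_0$. Then the solution of \eqref{sde} is an Enskog process with marginals $(f_t)$. All Enskog processes with these marginals have the same law.
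\end{corollary}

\begin{proof}
Proposition \ref{super}, with $\mu=f$, identifies the marginals. The martingale property follows from It\^o's formula, \eqref{gen} and \eqref{Lbound}.

Let $Z$ be any Enskog process with marginals $(f_t)$. Take $t_1<\dots<t_j$ and bounded Borel functions $g_i\ge0$. For $t\ge t_j$, define
\[
\br{\mu_t,\psi}=\E[g_1(Z_{t_1})\cdots g_j(Z_{t_j})\psi(Z_t)] .
\]
Then $\mu_t\le Cf_t$, and $\mu$ solves \eqref{fp} from time $t_j$ on. After normalization, Proposition \ref{super} shows that $\mu_t$ is determined by $\mu_{t_j}$ and $f$. Induction on $j$ determines all finite-dimensional distributions.
\end{proof}

\section{Moment Bounds and Existence of Solutions}

\begin{lemma}\label{mom}
Let $(f_t)$ be a weak solution, and let $p\ge4$ be an integer with $M_p(f_0)<\infty$. Then
\[
M_p(f_t)\le M_p(f_0)\exp\big(CM_2(f_0)\,t\big).
\]
Of Hypotheses {\bf A}, only the evenness of $\beta$ and upper bounds for $\beta$, $\s(r)\br r^{-\gamma}$ and $\int\th^kQ(d\th)$ are used. The constant $C$ depends only on these bounds and on $p$.
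\end{lemma}

\begin{proof}
Define a convex function $\phi_n$ on $[0,\infty)$ by $\phi_n(0)=\phi_n'(0)=0$ and
\[
\phi_n''(E)=\tfrac p2\big(\tfrac p2-1\big)E^{p/2-2}\min\{1,(2-E/n)_+\}.
\]
Then $\phi_n(E)\uparrow E^{p/2}$, and $\phi_n$ is affine on $[2n,\infty)$ with some slope $c_n>0$. With $\bar E=\min(E,n)$,
\[
\phi_n(E)\ge E\bar E^{p/2-1},\qquad\sup_{[0,2E]}\phi_n'\le C\bar E^{p/2-1},\qquad\sup_{[0,2E]}\phi_n''\le C\bar E^{p/2-2}.
\]
In the notation of \eqref{energy}, suppose that $E\ge E_*$, and let
\[
I=\int\{\phi_n(\br{v'}^2)+\phi_n(\br{v_*'}^2)-\phi_n(E)-\phi_n(E_*)\}\,de .
\]
If $h$ is replaced by $0$, the integrand is nonpositive by convexity. Taylor's formula in $h$ therefore gives $I\le C\th^2EE_*\bar E^{p/2-2}$. Superadditivity of $\phi_n$ gives
\[
I\le\phi_n(E+E_*)-\phi_n(E)\le CE_*\bar E^{p/2-1}.
\]
Combining the two bounds by means of $\min(1,y)\le y^{k/2}$, we obtain
\[
\s(|u|)\int I\,Q(d\th)\le CE_*\Psi(E),\qquad\Psi(E)=\bar E^{(p-2-k)/2}E^{(k+\gamma)/2}.
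\]

The function $\phi_n(\br v^2)-c_n\br v^2$ is constant for large $|v|$. After a cut-off in $x$, which is removed by \eqref{Lbound}, it may be used in \eqref{ens}. Symmetrize the collision term in $(z,z_*)$. The term $c_n\br v^2$ then drops out, by conservation of energy in each collision. Since $M_2(f_t)\le M_2(f_0)$, we arrive at
\[
\int\phi_n(\br v^2)\,df_t\le M_p(f_0)+CM_2(f_0)\int_0^t\!\!\int\Psi(\br v^2)\,df_s\,ds .
\]
If $k=1$, then $\Psi\le\phi_n$ on $[1,\infty)$. We apply Gronwall's lemma and let $n\to\infty$.

If $k=2$, then $\Psi(E)\le E^{(p-2+\gamma)/2}$, so that
\[
M_p(f_t)\le M_p(f_0)+CM_2(f_0)\int_0^tM_{p-2+\gamma}(f_s)\,ds .
\]
The right side is locally bounded for $p=4$ by admissibility. The same follows for larger $p$ by induction, as $p-2+\gamma\le p-1$. Gronwall's lemma again concludes the proof.
\end{proof}

By Corollary \ref{process}, $f_t$ is the law of $(X_0+\int_0^tV_s\,ds,\,V_t)$. Lemma \ref{mom} therefore has the following consequence.

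\begin{corollary}\label{allmom}
If $(f_t)$ is a weak solution and $\int\br z^mdf_0\le M$, then
\[
\sup_{t\le T}\int\br z^mdf_t\le C(M,T).
\]
\end{corollary}

\noindent{\bf Proof of Theorem \ref{exist}.}
In view of Proposition \ref{linear} and Corollary \ref{process}, it suffices to construct a weak solution. Let $\L_n$ be the operator $\L$ with $\s\wedge n$ in place of $\s$, and with $Q$ restricted to $(1/n,\pi]$. Let $b>0$ bound its total jump rate. The formula
\[
\br{\mathcal P(f),\psi}=\br{f\otimes f,\,\psi+b^{-1}\L_n\psi}
\]
defines a probability measure $\mathcal P(f)$. The map $\mathcal P$ is $2$-Lipschitz in total variation. It preserves $M_2$ by symmetry, and $M_4(\mathcal P(f))\le CM_4(f)$. Let $S_t$ denote free transport. Picard iteration, started from $S_tf_0$, solves
\[
f^n_t=e^{-bt}S_tf_0+b\int_0^te^{-b(t-s)}S_{t-s}\mathcal P(f^n_s)\,ds .
\]
The iterates have constant $M_2$, and their $M_4$ is at most $M_4(f_0)e^{Cbt}$. By Fatou's lemma, $f^n$ is a weak solution for the truncated kernel. The moments $M_{k+\gamma}(f^n_t)$ are bounded uniformly in $n$ and $t\le T$. This follows from the energy bound if $k+\gamma\le2$, and from Lemma \ref{mom} otherwise.

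The family $\{f_t^n:n\ge1,\,t\le T\}$ is tight. In $v$ this follows from the energy bound. In $x$ it follows by testing with a cut-off function of $x/j$, whose integral changes by at most $CT/j$. By \eqref{Lbound}, the maps $t\mapsto\br{f_t^n,\psi}$ are uniformly Lipschitz on $[0,T]$ for each $\psi\in C_c^2$. Hence a subsequence converges weakly, for every $t$, to a weakly continuous family $(f_t)$, which inherits the moment bounds.

The function $\L\psi$ is continuous. Indeed $\s$ is continuous on $(0,\infty)$, and $|\L\psi|\le C|u|$ near $u=0$. Moreover $\L_n\psi\to\L\psi$ locally uniformly, and by \eqref{Lbound}, $\L_n\psi=o(\br u^{k+\gamma})$ uniformly in $n$. These functions are thus uniformly integrable under $f_s^n\otimes f_s^n$, and we may pass to the limit in \eqref{ens}. \qed

\section{A Weighted Distance Between Two Particles}

Put $K=k+1$, and define
\[
\ell(z)=\br x-\frac{x\cdot v}{\br v},\qquad B(z)=\frac{\br v}{\br x},\qquad w=1+\ell^K,\qquad\hat w=\ell^K(B/2)^k .
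\]
The function $\ell$ is large for a distant particle heading towards the origin, and small for a fast one moving away from it. We have
\[
\frac1{2\br x}\le\ell\le2\br x,\qquad\br v\ell=\br x\br v-x\cdot v\ge1 .
\]
Consequently,
\begin{equation}\label{escape}
v\cdot\nabla_x\ell=-B\ell+\frac1{\br v}\le(1-B)\ell,\qquad v\cdot\nabla_xB\le B^2 .
\end{equation}
We also have
\begin{equation}\label{wlow}
1\le w\le C\br x^K\ell^K,\qquad w\br v^k\le C\br x^{K+k}\hat w .
\end{equation}
Finally, $|\nabla_v^j\ell|\le C\br x\br v^{-j}$ for $j=0,1,2$, and so
\begin{equation}\label{wder}
|\nabla_v^jw|\le C\br x^K\br v^{-j},\qquad|\nabla_v^j\hat w|\le C\br x^{K-k}\br v^{k-j}\le C\br x^{2K}\hat w\,\br v^{-j}.
\end{equation}

For a pair $\zeta=(z_1,z_2)$, write
\[
\bar x=x_1-x_2,\qquad\bar v=v_1-v_2,\qquad R=\br{z_1}+\br{z_2},
\]
and let $w_i=w(z_i)$, and similarly for the other weights. The cost is
\begin{equation}\label{cost}
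D(\zeta)=P_0|\bar v|^k+P_1|\bar x|^k,\qquad P_0=w_1w_2,\qquad P_1=\hat w_1w_2+w_1\hat w_2 .
\end{equation}
By \eqref{wlow} and \eqref{wder}, for $i=1,2$,
\begin{equation}\label{Dbounds}
|\bar v|^k\le D\le CR^{2K}|z_1-z_2|^k,\qquad P_0\big(|\bar v|^k+\br{v_i}^k|\bar x|^k\big)\le C\br{x_i}^{K+k}D .
\end{equation}
For $\vartheta\in\{\gamma,1\}$, set
\[
D_\vartheta(\zeta)=D(\zeta)\sum_{i=1}^2\br{v_i}^\vartheta\br{x_i}^{-K-1}.
\]
We show that transport dissipates $D_1$, while collisions produce at most a multiple of $D_\gamma$. The derivative of $D$ along free motion is bounded above by
\[
\T D=\sum_{i=1}^2\big(|\bar v|^k\,v_i\cdot\nabla_{x_i}P_0+|\bar x|^k\,v_i\cdot\nabla_{x_i}P_1\big)+kP_1|\bar x|^{k-1}|\bar v|,
\]
with the convention $0^0=1$.

\begin{lemma}\label{transport}
There is $c>0$ such that $\T D\le2KD-cD_1$.
\end{lemma}

\begin{proof}
By \eqref{escape}, and since $K-k=1$,
\[
v\cdot\nabla_xw\le Kw-KB\ell^K,\qquad v\cdot\nabla_x\hat w\le K\hat w-B\hat w .
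\]
By Young's inequality,
\[
k\hat w_i|\bar x|^{k-1}|\bar v|=\frac{B_i}2\,\ell_i^K\,k\Big(\frac{B_i|\bar x|}2\Big)^{k-1}|\bar v|\le\frac{B_i}2\big(\ell_i^K|\bar v|^k+\hat w_i|\bar x|^k\big).
\]
Summing over $(i,j)=(1,2)$ and $(2,1)$, we obtain
\[
\T D\le2KD-\frac12\sum_{(i,j)}B_i\big(\ell_i^Kw_j|\bar v|^k+\hat w_iw_j|\bar x|^k+\ell_i^K\hat w_j|\bar x|^k\big).
\]
By \eqref{wlow}, the expression in parentheses is at least $c\br{x_i}^{-K}D$.
\end{proof}

Let $\zeta^*=(z_1^*,z_2^*)$ be a pair of collision partners, with corresponding quantities $\bar x_*,\bar v_*,R_*$. We use the notation of Lemma \ref{lip}. For a function $\Phi$ of $\zeta$, let $\Delta\Phi$ be its increment when $(v_1,v_2)$ is replaced by $(v_1+\a_1,v_2+\a_2)$. Put
\[
\A\Phi(\zeta,\zeta^*)=\int\Big(\Delta\Phi-\sum_i\nabla_{v_i}\Phi\cdot\a_i\Big)d\xi+\sum_i\nabla_{v_i}\Phi\cdot F_i .
\]
For $k=1$ this equals $\int\Delta\Phi\,d\xi$, which we take as the definition when $\Phi$ is only locally Lipschitz. In both cases,
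\begin{equation}\label{prod}
\A(\Phi\Psi)=\Phi\,\A\Psi+\Psi\,\A\Phi+\int\Delta\Phi\,\Delta\Psi\,d\xi .
\end{equation}

\begin{lemma}\label{collision}
With $m=6k+6$,
\[
\A D(\zeta,\zeta^*)\le C\big(R_*^m\,D_\gamma(\zeta)+R^m\,D_\gamma(\zeta^*)\big).
\]
\end{lemma}

\begin{proof}
If $\chi_i=0$, then $\th_i$, $\a_i$ and $F_i$ vanish. If $\chi_i=1$, the compact support of $\beta$ gives
\begin{equation}\label{near}
c\br{x_i^*}\le\br{x_i}\le C\br{x_i^*},\qquad\br{x_i}+\br{x_i^*}\le C\min(R,R_*).
\end{equation}
We always have $\br{u_i}\le2\br{v_i}\br{v_i^*}$. Since $\gamma\le1$, it follows that
\[
\Lambda_i\le C\br{v_i}^\gamma\br{x_i}^{-K-1}R_*^{K+2},\qquad\Lambda_i\le C\br{v_i^*}^\gamma\br{x_i^*}^{-K-1}R^{K+2}.
\]
Let $\Lambda=\Lambda_1+\Lambda_2$ and $n=m-K-2=5k+3$. It is thus enough to prove that
\begin{equation}\label{goal}
\A D\le C\Lambda\big(R_*^nD(\zeta)+R^nD(\zeta^*)\big).
\end{equation}
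By \eqref{prod},
\[
\A D=|\bar v|^k\A P_0+|\bar x|^k\A P_1+I,\qquad I=P_0\,\A|\bar v|^k+\int\Delta P_0\,\Delta|\bar v|^k\,d\xi .
\]

\smallskip\noindent{\it Step 1: the change of the weights.}
Put $t_i=|\a_i|/\br{v_i}$. Then
\[
t_i\le\th_iR_*,\qquad\int\th_i^2d\xi\le C\Lambda_i,\qquad|F_i|\le C\Lambda_i\br{v_i}R_* .
\]
When $t_i\le1/2$, the quantity $\br{\cdot}$ is comparable to $\br{v_i}$ on the segment from $v_i$ to $v_i+\a_i$, and we use Taylor's formula with \eqref{wder}. When $t_i>1/2$, we bound each term separately by \eqref{wder}, using $\br{v_i+\a_i}\le3t_i\br{v_i}$. In both cases,
\begin{align*}
|\Delta w_i|&\le C\br{x_i}^K\min(1,t_i),&|\Delta w_i-\nabla_vw_i\cdot\a_i|&\le C\br{x_i}^Kt_i^2,\\
|\Delta\hat w_i|&\le C\br{x_i}^{2K}\hat w_i\,(t_i+t_i^k),&|\Delta\hat w_i-\nabla_v\hat w_i\cdot\a_i|&\le C\br{x_i}^{2K}\hat w_i\,t_i^2 .
\end{align*}
With \eqref{near} and $w_i\ge1$, this yields
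\begin{align*}
|\Delta w_i|&\le CR_*^{K+1}\th_iw_i,&|\A w_i|&\le C\Lambda_iR_*^{K+2}w_i,\\
|\Delta\hat w_i|&\le CR_*^{2K+k}\th_i\hat w_i,&|\A\hat w_i|&\le C\Lambda_iR_*^{2K+2}\hat w_i .
\end{align*}
Now $\int\th_1\th_2\,d\xi\le C\Lambda$, so \eqref{prod} gives
\[
|\A P_0|\le C\Lambda R_*^{2K+2}P_0,\qquad|\A P_1|\le C\Lambda R_*^{3K+k+1}P_1 .
\]
The exponents are $2k+4$ and $4k+4$, and both are at most $n$. Hence the first two terms of $\A D$ satisfy \eqref{goal}.

\smallskip\noindent{\it Step 2: the change of the velocity difference.}
Let
\[
J=\a_1-\a_2,\qquad\omega=\min\{1,R_*(\th_1+\th_2)\},\qquad\bar P=\prod_{i=1}^2\big(w_i+\chi_i\br{x_i}^K\big).
\]
Step 1, \eqref{wder} and \eqref{near} show that
\begin{equation}\label{Pbar}
P_0\le\bar P,\qquad|\Delta P_0|\le C\bar P\omega,\qquad\bar P\le CR_*^{2K}P_0,\qquad\bar P\le CR^{2K}.
\end{equation}
For $k=1$ by the triangle inequality, and for $k=2$ by expanding the square,
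\[
\A|\bar v|^k\le\int|J|^kd\xi+k|\bar v|^{k-1}|F_1-F_2|,\qquad\omega\,\big|\Delta|\bar v|^k\big|\le\omega^2|\bar v|^k+2|J|^k .
\]
We have $\int\omega^2d\xi\le C\Lambda R_*^2$. Lemma \ref{lip} and Young's inequality then give
\[
I\le C\bar P\sum_{i=1}^2\Lambda_i\big(R_*^2|\bar v|^k+\delta_i^k\big).
\]
Since $\delta_i\le|\bar v|+|\bar v_*|+2\br{v_i}\br{v_i^*}(|\bar x|+|\bar x_*|)$, it follows that
\[
I\le C\sum_{i=1}^2\Lambda_i\Big\{\bar PR_*^2|\bar v|^k+\bar PR_*^k\br{v_i}^k|\bar x|^k+\bar PR^k\big(|\bar v_*|^k+\br{v_i^*}^k|\bar x_*|^k\big)\Big\}.
\]
Only indices with $\chi_i=1$ contribute. For these we use \eqref{Pbar}, \eqref{Dbounds} and \eqref{near}. The three terms in braces are respectively at most
\[
CR_*^{2K+2}D(\zeta),\qquad CR_*^{3K+2k}D(\zeta),\qquad CR^{3K+2k}D(\zeta^*).
\]
For the last one we applied \eqref{Dbounds} at $\zeta^*$, together with $P_0(\zeta^*)\ge1$. As $3K+2k=n$, this proves \eqref{goal}.
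\end{proof}

\section{Uniqueness and Stability of Solutions}

We use the following measurable selection theorem \cite[Corollary 5.22]{Vi}. For a continuous nonnegative cost on a product of Polish spaces, and for a pair of probability measures depending measurably on a parameter, an optimal coupling can be chosen measurably in that parameter.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
We begin with (iii). By Corollary \ref{allmom},
\begin{equation}\label{MT}
\sup_{t\le T}\int\br z^m\,(f^1_t+f^2_t)(dz)\le C .
\end{equation}
Choose, measurably in $t$, a coupling $\pi_t$ of $f_t^1$ and $f_t^2$ which is optimal for the cost $D_\gamma$. Let $(Y_t^1,Y_t^2)$ be a Borel representation of $\pi_t$ on $[0,1]$. Let $(Z_0^1,Z_0^2)$ have law $\pi$, and let $Z^i$ solve \eqref{sde} with $Y=Y^i$. The same Poisson measure $N$ drives both equations.

By Corollary \ref{process}, $Z_t^i$ has law $f_t^i$. The law of $\zeta_t=(Z_t^1,Z_t^2)$ is therefore a coupling of $f^1_t$ and $f^2_t$, and optimality gives
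\begin{equation}\label{opt}
\int D_\gamma\,d\pi_t\le\E D_\gamma(\zeta_t).
\end{equation}
The functions $D$, $D_\gamma$ and $D_1$ are bounded by $CR^{3k+3}$. By \eqref{MT}, their expectations are bounded on $[0,T]$.

Up to an additive local martingale starting from $0$, we have
\begin{equation}\label{ito}
D(\zeta_t)\le D(\zeta_0)+\int_0^t\Big(\T D(\zeta_s)+\int\A D(\zeta_s,\zeta^*)\,\pi_s(d\zeta^*)\Big)ds .
\end{equation}
For $k=2$ the function $D$ is smooth, and this is It\^o's formula. For $k=1$ the velocities are pure jump processes of finite variation, $D$ is locally Lipschitz, and \eqref{ito} follows from the pathwise chain rule.

The jump terms can indeed be compensated. The velocity derivatives of $D$ up to order $k$ are $O(R^{3k+2})$, and post-collision speeds are $O(R+R_*)$. By \eqref{basic}, the integral defining $\A D$ converges absolutely and is $O((R+R_*)^{4k+3})$. This is integrable by \eqref{MT}.

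Insert Lemmas \ref{transport} and \ref{collision} in \eqref{ito}. By \eqref{MT}, the integrand in $s$ is at most
\[
2KD(\zeta_s)-cD_1(\zeta_s)+CD_\gamma(\zeta_s)+CR(\zeta_s)^m\int D_\gamma\,d\pi_s ,
\]
and each term is integrable. Stop the local martingale and take expectations. Then remove the stopping, by Fatou's lemma on the left and by dominated convergence on the right. Using \eqref{MT} and \eqref{opt}, we get
\[
\E D(\zeta_t)\le\E D(\zeta_0)+\int_0^t\E\big[2KD-cD_1+C_1D_\gamma\big](\zeta_s)\,ds .
\]
Since $\gamma<1$, there is a constant $C_2$ such that $C_1\br v^\gamma\le c\br v+C_2$ for all $v$. Hence $C_1D_\gamma\le cD_1+2C_2D$. By Gronwall's lemma and \eqref{Dbounds}, for $t\le T$,
\[
\E|V_t^1-V_t^2|^k\le\E D(\zeta_t)\le C\,\E D(\zeta_0)\le C\int R^{2k+2}|z_1-z_2|^k\,d\pi .
\]
The same bound holds for $\E|X_t^1-X_t^2|^k$, because
\[
X^1_t-X^2_t=X^1_0-X^2_0+\int_0^t(V^1_s-V^2_s)\,ds .
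\]
This proves \eqref{stab}. By the Cauchy--Schwarz inequality,
\[
\int R^{2k+2}|z_1-z_2|^k\,d\pi\le\Big(\int R^{5k+4}d\pi\Big)^{1/2}\Big(\int|z_1-z_2|^k\,d\pi\Big)^{1/2}.
\]
As $5k+4\le m$, taking $\pi$ optimal for $\W_k$ gives the last assertion of (iii).

Existence in (i) is contained in Theorem \ref{exist}, and uniqueness follows from \eqref{stab} with the diagonal coupling. Finally, by (i), every Enskog process with initial law $f_0$ has the marginals $(f_t)$. Proposition \ref{linear} and Corollary \ref{process} then give (ii). \qed

\end{document}
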